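\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\dH}{\dist_{\mathcal H}}
\newcommand{\CB}{\mathcal{CBC}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of Galerkin Convergence for\\
One-sided Lipschitz Parabolic Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Beyn, Emmrich and Rieger: the Galerkin
solution sets of a semilinear parabolic inclusion with relaxed one-sided
Lipschitz nonlinearity converge to the exact solution set in the Hausdorff
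distance of $L^2(0,T;H)$. The exact and the discrete problem are treated alike,
so that one estimate bounds both semi-distances. The argument yields a rate,
and it needs neither nested spaces nor stability of the $H$-orthogonal
projection.
\end{abstract}

\noindent{\bf Key words.} Parabolic differential inclusion, Galerkin method,
Filippov estimate, one-sided Lipschitz condition.\\
{\bf AMS subject classification.} 35R70, 65M60, 49J53.

\section{Introduction}

This note concerns the differential inclusion
\begin{equation}\label{PDI}
u'(t)+Au(t)\in F(t,u(t))\quad\text{in }(0,T),\qquad u(0)=u_0\in H,
\end{equation}
where $V\subseteq H\subseteq V^*$ is a Gelfand triple, $A:V\to V^*$ is induced
by a bounded coercive bilinear form $a$, and the values of $F$ are convex
subsets of $H$. Let $V_N$, $N\in\N$, be finite-dimensional subspaces of $V$, put
$V_\infty:=V$, and let $P_N$ be the $H$-orthogonal projection onto $V_N$, with
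$P_\infty:=\mathrm{id}$. For $N\in\Nb:=\N\cup\{\infty\}$ we look for a
$V_N$-valued function $u$ and an $H$-valued function $f$ such that, for a.e.\ $t$,
\begin{subequations}\label{GDI}
\begin{align}
&\langle u'(t),v\rangle+a(u(t),v)=(f(t),v)\quad\forall\,v\in V_N,
\qquad u(0)=P_Nu_0,\label{lin}\\
&f(t)\in F(t,u(t)).\label{incl}
\end{align}
\end{subequations}
For $N=\infty$ this is the weak form of \eqref{PDI}, and for $N\in\N$ it is the
Galerkin approximation. We write $\Sol_N$ for the solution set and
$\Sol:=\Sol_\infty$.

Beyn, Emmrich and Rieger \cite[Theorem 14]{BER} proved that $\Sol_N\to\Sol$ in
the Hausdorff distance of $L^2(0,T;H)$ if $F$ is relaxed one-sided Lipschitz and
satisfies a local Lipschitz condition. In \cite[Section 5.4]{BER} they indicate
how a local H\"older condition can replace the latter. Their proof, the only one
we know, has three parts. The upper Kuratowski limit is identified by means of
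uniform bounds on time derivatives and the theorems of Lions--Aubin,
Dunford--Pettis and Mazur. The lower limit is obtained from a Filippov estimate
for finite $N$, which rests on the existence theory for upper semicontinuous
inclusions. A further compactness argument leads from Kuratowski to Hausdorff
convergence.

\medskip

Our aim is to replace these three parts by one symmetric step. Take a solution
of either problem and insert its right-hand side $f$ into the \emph{linear}
equation \eqref{lin} of the other problem. The result is close to the given
solution, uniformly in $f$, so it violates \eqref{incl} only slightly. A Filippov
estimate, valid for all $N\in\Nb$, then provides a true solution nearby. We
obtain this estimate from an explicit single-valued selection of $F$ and
Schaefer's fixed point theorem. No limit of Galerkin solutions has to be
identified, and no existence theorem for inclusions is used. We work under the
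H\"older condition from the start and use no result of \cite{BER}.

The ingredients have well-known origins. Estimates of a distance by a defect go
back to Filippov \cite{Fil} and, in the one-sided Lipschitz case, to Donchev and
Farkhi \cite{DF}, who also used them to compare exact and time-discrete solution
sets. The versions in \cite{BER} and, for sweeping processes, in \cite{JNV}
intersect $F$ with a half-space. Our selection is instead a weighted form of the
extremal shift of Krasovskii and Subbotin \cite{KS}, regularized as by Osipov and
Kryazhimskii \cite{OK}; see \cite{Mak} for parabolic tracking problems. The
linear estimate uses the Ritz projection and integration in time, both standard
for nonsmooth data \cite{GP,Tho}, and a compactness argument in the spirit of
\cite{SW}.

\section{Problem setting and main results}

\subsection{Preliminaries from set-valued analysis}

For subsets $M,\tilde M$ of a normed space $Y$ we put
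$\|M\|_Y:=\sup_{y\in M}\|y\|_Y$, $\dist(x,M)_Y:=\inf_{y\in M}\|x-y\|_Y$, and
\[
\dH(M,\tilde M)_Y:=\max\Big\{\sup_{x\in M}\dist(x,\tilde M)_Y,\
\sup_{x\in\tilde M}\dist(x,M)_Y\Big\}.
\]
The nonempty, closed, bounded and convex subsets of a real Hilbert space $H$
form the class $\CB(H)$, and $\proj(x,M)$ is the point of $M\in\CB(H)$ nearest
to $x$. The following inequality is essentially due to Moreau \cite{Mor}.

\begin{lemma}\label{lem:proj}
Let $p=\proj(x,M)$, $\tilde p=\proj(\tilde x,\tilde M)$,
$h=\dH(M,\tilde M)_H$, and $r=\|x-p\|_H+\|\tilde x-\tilde p\|_H$. Then
$\|p-\tilde p\|_H\le\|x-\tilde x\|_H+\sqrt{hr}$.
\end{lemma}

\begin{proof}
There is $y\in M$ with $\|\tilde p-y\|_H\le h$. As $(x-p,y-p)\le0$, we get
$(x-p,\tilde p-p)\le h\|x-p\|_H$. Adding the same inequality with the roles
exchanged gives $\|p-\tilde p\|_H^2\le\|x-\tilde x\|_H\|p-\tilde p\|_H+hr$, which
implies the claim.
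\end{proof}

We use Schaefer's theorem in its textbook form \cite[Section 9.2.2]{Eva}.

\begin{theorem}\label{thm:Schaefer}
Let $Y$ be a Banach space, and let $\Phi:Y\to Y$ be continuous and map bounded
sets to relatively compact sets. If the solutions of $f=\lambda\Phi(f)$,
$\lambda\in[0,1]$, form a bounded set, then $\Phi$ has a fixed point.
\end{theorem}

\subsection{Function spaces}

The spaces are subject to two assumptions.
\begin{itemize}
\item[(S1)] $V$ and $H$ are separable real Hilbert spaces, and the embedding
$V\subseteq H$ is dense and compact.
\item[(S2)] The subspaces $V_N\subseteq V$, $N\in\N$, have finite dimension, and
$\dist(v,V_N)_V\to0$ as $N\to\infty$ for each $v\in V$.
\end{itemize}
The inner product $(\cdot,\cdot)$ of $H$ extends to the pairing
$\langle\cdot,\cdot\rangle$ of $V^*$ and $V$. We abbreviate $L^p(0,T;Y)$ by
$L^p(Y)$, and we write $\|\cdot\|_1$ for the norms of both $L^1(H)$ and
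$L^1(0,T)$. Let
\[
X:=L^\infty(H)\cap L^2(V),\qquad
\|u\|_X:=\max\{\|u\|_{L^\infty(H)},\|u\|_{L^2(V)}\}.
\]
The balls $B_R:=\{u\in X:\|u\|_X\le R\}$ are closed in $L^2(H)$, because both
norms are lower semicontinuous there. Solutions are sought in
\[
W_\infty:=\{u\in L^2(V):u'\in L^2(V^*)+L^1(H)\}
\]
and, for $N\in\N$, in the space $W_N\subseteq W_\infty$ of absolutely continuous
functions $[0,T]\to V_N$. Every $u\in W_\infty$ belongs to $C([0,T];H)$, and
$\|u\|_H^2$ is absolutely continuous with
\begin{equation}\label{chain}
\tfrac12\tfrac{d}{dt}\|u(t)\|_H^2=\langle u'(t),u(t)\rangle
\quad\text{for a.e.\ }t,
\end{equation}
see \cite[Lectures 19 and 20]{Tar}.

\subsection{Problem data}

We impose the following conditions on $a$ and $F$.
\begin{itemize}
\item[(A1)] The form $a:V\times V\to\mathbb R$ is bilinear, and for some
$c_a,C_a>0$ we have $a(v,v)\ge c_a\|v\|_V^2$ and
$|a(v,w)|\le C_a\|v\|_V\|w\|_V$ for all $v,w\in V$.
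\item[(A2)] $F:[0,T]\times V\to\CB(H)$, and $F(\cdot,v)$ is measurable for each
$v\in V$.
\item[(A3)] There are $\alpha\in L^1(0,T)$, a continuous function $b$, and
exponents $\beta\in[0,2)$, $\gamma\in(0,1]$ such that, for a.e.\ $t$ and all
$u,v\in V$, we have $\|F(t,0)\|_H\le\alpha(t)$ and
\begin{multline*}
\dH(F(t,u),F(t,v))_H\\
\le b(\|u\|_H+\|v\|_H)\big(1+\|u\|_V^\beta+\|v\|_V^\beta\big)\|u-v\|_H^\gamma.
\end{multline*}
\item[(A4)] There is $\ell\in L^1(0,T)$ such that, for a.e.\ $t$, all
$v,\tilde v\in V$ and all $g\in F(t,v)$, some $\tilde g\in F(t,\tilde v)$
satisfies $(g-\tilde g,v-\tilde v)\le\ell(t)\|v-\tilde v\|_H^2$.
\end{itemize}
Replacing $\ell$ by $|\ell|$, we may assume $\ell\ge0$. We put
$\kappa:=\min\{\gamma,2-\beta\}\in(0,1]$. The letter $C$ denotes constants that
depend only on $T$, $\|u_0\|_H$ and the data in (S1) and (A1)--(A4), never on
$N$. Constants $C_R$ may also depend on $R$.

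Theorem 14 of \cite{BER} is the case of constant $b$ and $\beta=\gamma=\kappa=1$,
while our (A3) is condition (A3$'$) of that paper. It is also assumed there that
the $V_N$ are nested and that the $P_N$ are uniformly bounded on $V$. We need
neither assumption.

By (A3), the map $F(t,\cdot)$ is Hausdorff continuous on $V$ for a.e.\ $t$. Hence
$t\mapsto F(t,u(t))$ is measurable whenever $u:(0,T)\to V$ is. The norms and
Hausdorff distances of such maps are measurable, and so are the distances and
projections of measurable $H$-valued functions to them
\cite[Section 8.2]{AF}. We use these facts without further mention.

\subsection{Main results}

For $N\in\Nb$ and $f\in L^1(H)$, the linear problem \eqref{lin} has a unique
solution $L_Nf\in W_N$. For finite $N$ it is a linear system of ordinary
differential equations. For $N=\infty$ and $f\in L^2(H)$ this is Lions' theorem
\cite[Theorem 23.A]{Zei}, and it extends to $L^1(H)$ by density and the estimate
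\eqref{stab} below. The maps $L_N$ are affine, and the solution sets of
\eqref{GDI} are
\[
\Sol_N=\{u=L_Nf:\ f\in L^1(H),\ f(t)\in F(t,u(t))\text{ for a.e.\ }t\}.
\]
We begin with an a priori bound.

\begin{proposition}\label{prop:apriori}
There is $K>0$, depending only on the data, with the following property. If
$N\in\Nb$, $\lambda\in[0,1]$, $f\in L^1(H)$, $u=L_Nf$, and
$f(t)\in\lambda F(t,u(t))$ for a.e.\ $t$, then
\[
\|u\|_X\le K,\qquad \|f\|_1\le\int_0^T\|F(t,u(t))\|_H\,dt\le K.
\]
\end{proposition}

The next statement involves only the linear problem. For $N\in\N$, define the
Ritz projection $R_N:V\to V_N$ by $a(v-R_Nv,w)=0$ for all $w\in V_N$, and let
\[
\eta_N:=\sup_{\|v\|_V\le1}\|v-R_Nv\|_H .
\]

\begin{proposition}\label{prop:linear}
We have $\eta_N\to0$ as $N\to\infty$, and for all $N\in\N$ and $f\in L^1(H)$,
\[
\|L_\infty f-L_Nf\|_{L^2(H)}\le C\sqrt{\eta_N}\,(1+\|f\|_1).
\]
\end{proposition}

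The Filippov estimate has the same form for the exact and the discrete problem.

\begin{proposition}\label{prop:Filippov}
Let $N\in\Nb$, $g\in L^1(H)$, $v=L_Ng$, and
$\delta(t):=\dist(g(t),F(t,v(t)))_H$. Then $\Sol_N\neq\emptyset$ and
\[
\dist(v,\Sol_N)_X\le C\|\delta\|_1 .
\]
\end{proposition}

Together they give the convergence theorem.

\begin{theorem}\label{thm:main}
Assume (S1), (S2) and (A1)--(A4). Then $\Sol$ and all $\Sol_N$ are nonempty, and
\[
\dH(\Sol,\Sol_N)_{L^2(0,T;H)}\le C\eta_N^{\kappa/2}\to0
\quad\text{as }N\to\infty.
\]
\end{theorem}

\section{A priori estimates}

One energy inequality serves throughout.

\begin{lemma}\label{lem:energy}
Let $e\in W_\infty$, and let $\delta,\sigma\in L^1(0,T)$ be nonnegative with
\[
\langle e',e\rangle+a(e,e)\le\ell\|e\|_H^2+\delta\|e\|_H+\sigma
\quad\text{a.e.\ in }(0,T).
\]
Then $\|e\|_X\le C\big(\|e(0)\|_H+\|\delta\|_1+\|\sigma\|_1^{1/2}\big)$.
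\end{lemma}

\begin{proof}
Put $y(t):=\|e(t)\|_H^2+2c_a\int_0^t\|e\|_V^2\,ds$ and
$\mu:=\max_{[0,T]}\sqrt y$. By \eqref{chain} and (A1),
\[
y(t)\le\|e(0)\|_H^2+2\mu\|\delta\|_1+2\|\sigma\|_1+2\int_0^t\ell y\,ds .
\]
Gronwall's lemma gives
$\mu^2\le C(\|e(0)\|_H^2+\mu\|\delta\|_1+\|\sigma\|_1)$. Now apply Young's
inequality and note that $\|e\|_X\le C\mu$.
\end{proof}

Testing \eqref{lin} with a solution, or with the difference of two solutions, we
obtain for all $N\in\Nb$ and $f,g\in L^1(H)$
\begin{equation}\label{stab}
\|L_Nf\|_X\le C(1+\|f\|_1),\qquad \|L_Nf-L_Ng\|_X\le C\|f-g\|_1 .
\end{equation}

\begin{lemma}\label{lem:F}
For all $u,v\in B_R$ we have $\int_0^T\|F(t,u(t))\|_H\,dt\le C_R$ and
\[
\int_0^T\dH(F(t,u(t)),F(t,v(t)))_H\,dt\le C_R\|u-v\|_{L^2(H)}^\kappa .
\]
\end{lemma}

\begin{proof}
Since $\|u(t)\|_H,\|v(t)\|_H\le R$ and $\kappa\le\gamma$, the last integrand is
at most $C_R\,\psi\,\|u-v\|_H^\kappa$ with
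$\psi:=1+\|u\|_V^\beta+\|v\|_V^\beta$. As $\beta\le2-\kappa$, the norm of $\psi$
in $L^{2/(2-\kappa)}(0,T)$ is at most $C_R$. H\"older's inequality gives the
second claim. The first follows from it with $v=0$, because
$\|F(t,0)\|_H\le\alpha(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By (A4) with $\tilde v=0$, every $g\in F(t,u(t))$ satisfies
\[
(g,u(t))\le\ell(t)\|u(t)\|_H^2+\alpha(t)\|u(t)\|_H .
\]
The right-hand side is nonnegative, so it also bounds
$(f,u)=\langle u',u\rangle+a(u,u)$. Lemma \ref{lem:energy} yields
$\|u\|_X\le C$, and Lemma \ref{lem:F} yields the remaining bound.
\end{proof}

\section{The linear Galerkin error}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
\emph{a) The numbers $\eta_N$ tend to zero.}\\
By (A1) we have $\|R_Nv\|_V\le(C_a/c_a)\|v\|_V$, and in particular
$\eta_N\le C$. Choose $v_N$ with $\|v_N\|_V\le1$ such that $r_N:=v_N-R_Nv_N$
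satisfies $\|r_N\|_H\ge\eta_N/2$. For each $w\in V$,
\[
|a(r_N,w)|\le C_a\|r_N\|_V\dist(w,V_N)_V\to0 .
\]
By the Lax--Milgram lemma, every element of $V^*$ has the form $a(\cdot,w)$. Thus
$r_N\rightharpoonup0$ in $V$, and $r_N\to0$ in $H$ by (S1).

\medskip\noindent\emph{b) The error estimate.}\\
Put $e:=L_\infty f-L_Nf$, $\theta:=R_Ne$, $\rho:=e-\theta$, and
$\Theta(t):=\int_0^t\theta\,ds$. Then
\begin{equation}\label{split}
\|\theta\|_{L^2(V)}\le C\|e\|_{L^2(V)},\qquad
\|\rho\|_{L^2(H)}\le\eta_N\|e\|_{L^2(V)} .
\end{equation}
For $w\in V_N$ we have $\langle e',w\rangle+a(\theta,w)=0$ and $(e(0),w)=0$.
Integration in time gives, for a.e.\ $t$,
\begin{equation}\label{err}
(\theta(t),w)+a(\Theta(t),w)=-(\rho(t),w)\qquad\forall\,w\in V_N .
\end{equation}
Take $w=\Theta(t)$ and integrate over $(0,T)$. Since
$\int_0^T(\theta,\Theta)\,dt=\frac12\|\Theta(T)\|_H^2\ge0$, we find
$\|\Theta\|_{L^2(V)}\le C\|\rho\|_{L^2(H)}$. Now take $w=\theta(t)$ to get
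\begin{align*}
\|\theta\|_{L^2(H)}^2
&\le\|\rho\|_{L^2(H)}\|\theta\|_{L^2(H)}
+C_a\|\Theta\|_{L^2(V)}\|\theta\|_{L^2(V)}\\
&\le C\|\rho\|_{L^2(H)}\|\theta\|_{L^2(V)} .
\end{align*}
By \eqref{split} and $\eta_N\le C$, it follows that
$\|e\|_{L^2(H)}\le C\sqrt{\eta_N}\|e\|_{L^2(V)}$. Finally,
$\|e\|_{L^2(V)}\le C(1+\|f\|_1)$ by \eqref{stab}.
\end{proof}

\begin{corollary}\label{cor:compact}
For each $N\in\Nb$, the map $L_N$ takes bounded subsets of $L^1(H)$ to relatively
compact subsets of $L^2(H)$.
\end{corollary}

\begin{proof}
For finite $N$, the image is bounded in $W^{1,1}(0,T;V_N)$ by \eqref{lin} and
\eqref{stab}, and this space embeds compactly in $L^2(V_N)$. By Proposition
\ref{prop:linear}, the image under $L_\infty$ is uniformly approximated by these
totally bounded sets, so it is totally bounded as well.
\end{proof}

\section{Existence of solutions}

We steer towards $v$ by projecting onto $F(t,w)$ a point far away in the
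direction $v-w$. This almost minimizes $(\,\cdot\,,w-v)$ over $F(t,w)$, and
unlike an exact minimizer it depends continuously on $w$.

\begin{proof}[Proof of Proposition \ref{prop:Filippov}]
\emph{a) The selection.}\\
Fix $\eps>0$. For $w\in X$ define
\begin{gather*}
m_w(t):=1+\|F(t,w(t))\|_H,\qquad x_w(t):=\eps^{-1}m_w(t)\,(v(t)-w(t)),\\
G(w)(t):=\proj\big(x_w(t),F(t,w(t))\big).
\end{gather*}
By Lemma \ref{lem:F}, the $L^1$-norms of $m_w$, $x_w$ and $G(w)$ are bounded for
$w$ in any ball $B_R$. Let $p=G(w)(t)$ and $q\in F(t,w(t))$. Expanding
$\|p-x_w(t)\|_H^2\le\|q-x_w(t)\|_H^2$ gives
$2(q-p,x_w(t))\le\|q\|_H^2\le m_w(t)^2$. Therefore
\begin{equation}\label{aim}
\big(G(w)(t)-q,\,w(t)-v(t)\big)\le\eps\,m_w(t)\qquad\forall\,q\in F(t,w(t)).
\end{equation}

\noindent\emph{b) The map $G:(B_R,\|\cdot\|_{L^2(H)})\to L^1(H)$ is continuous.}\\
Let $w_k,w\in B_R$ with $w_k\to w$ in $L^2(H)$, and put
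$h_k(t):=\dH(F(t,w_k(t)),F(t,w(t)))_H$. Then $\|h_k\|_1\to0$ by Lemma
\ref{lem:F}. Since $|m_{w_k}-m_w|\le h_k$, we have a.e.
\[
\eps\|x_{w_k}-x_w\|_H\le(R+\|v\|_X)\,h_k+m_w\|w_k-w\|_H .
\]
The last term tends to zero in measure and is dominated by $2Rm_w$, so
$\|x_{w_k}-x_w\|_1\to0$. The functions
$r_k:=\|x_{w_k}\|_H+m_{w_k}+\|x_w\|_H+m_w$ are bounded in $L^1(0,T)$. Hence Lemma
\ref{lem:proj} and the Cauchy--Schwarz inequality give
\[
\|G(w_k)-G(w)\|_1\le\|x_{w_k}-x_w\|_1+\|h_k\|_1^{1/2}\|r_k\|_1^{1/2}\to0 .
\]

\noindent\emph{c) A solution.}\\
The map $\Phi:=G\circ L_N:L^1(H)\to L^1(H)$ is continuous by \eqref{stab} and b).
By \eqref{stab} and Corollary \ref{cor:compact}, $L_N$ takes each bounded set
into an $L^2(H)$-compact subset of some $B_R$, so $\Phi$ takes it into a compact
set by b). If $f=\lambda\Phi(f)$ with $\lambda\in[0,1]$, then $\|f\|_1\le K$ by
Proposition \ref{prop:apriori}. Theorem \ref{thm:Schaefer} thus provides
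$f=\Phi(f)$. This means that $u:=L_Nf$ satisfies $f=G(u)$, and so $u\in\Sol_N$.

\medskip\noindent\emph{d) Its distance from $v$.}\\
Let $e:=u-v\in W_N$, so that $e(0)=0$. For a.e.\ fixed $t$, the point
$z:=\proj(g(t),F(t,v(t)))$ has distance $\delta(t)$ from $g(t)$. By (A4), there
is $q\in F(t,u(t))$ with $(q-z,e(t))\le\ell(t)\|e(t)\|_H^2$. With \eqref{aim} we
obtain at this $t$
\begin{align*}
\langle e',e\rangle+a(e,e)=(f-g,e)&=(f-q,e)+(q-z,e)+(z-g,e)\\
&\le\eps\,m_u+\ell\|e\|_H^2+\delta\|e\|_H .
\end{align*}
The final bound does not contain $q$, so $q$ need not be measurable in $t$. As
$\|m_u\|_1\le T+K$ by Proposition \ref{prop:apriori}, Lemma \ref{lem:energy}
gives
\[
\dist(v,\Sol_N)_X\le\|e\|_X\le C\big(\|\delta\|_1+\sqrt{\eps(T+K)}\,\big),
\]
with $C$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

\section{Convergence of solution sets}

\subsection{Hausdorff convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
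The sets are nonempty by Proposition \ref{prop:Filippov}. Let $N\in\N$, and let
$(i,j)$ be either $(\infty,N)$ or $(N,\infty)$. Take $u=L_ig\in\Sol_i$ with
$g(t)\in F(t,u(t))$ a.e., and put $v:=L_jg$. By Proposition \ref{prop:apriori}
and \eqref{stab}, we have $\|g\|_1\le K$ and $\|u\|_X,\|v\|_X\le C$. Proposition
\ref{prop:linear} gives
\[
\|u-v\|_{L^2(H)}\le C\eta_N^{1/2}.
\]
Proposition \ref{prop:Filippov} and Lemma \ref{lem:F} then give
\begin{equation}\label{close}
\dist(v,\Sol_j)_X\le C\int_0^T\dH(F(t,u(t)),F(t,v(t)))_H\,dt
\le C\eta_N^{\kappa/2}.
\end{equation}
Since $\kappa\le1$ and $\eta_N\le C$, we conclude that
$\dist(u,\Sol_j)_{L^2(H)}\le C\eta_N^{\kappa/2}$ for every $u\in\Sol_i$. The two
choices of $(i,j)$ bound the two semi-distances, and $\eta_N\to0$ by Proposition
\ref{prop:linear}.
\end{proof}

\begin{remark*}
If $a$ is symmetric, then
$\int_0^Ta(\Theta,\theta)\,dt=\frac12a(\Theta(T),\Theta(T))\ge0$, and \eqref{err}
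with $w=\theta(t)$ gives $\|\theta\|_{L^2(H)}\le\|\rho\|_{L^2(H)}$. Proposition
\ref{prop:linear} then holds without the square root, and Theorem \ref{thm:main}
holds with $\eta_N^\kappa$ in place of $\eta_N^{\kappa/2}$.
\end{remark*}

\subsection{Kuratowski limits}

The two intermediate results \cite[Theorems 12 and 13]{BER} played no part in the
proof above. For completeness we show that they can be recovered afterwards.

\begin{corollary}
(i) The set $\Sol$ is closed in $L^2(H)$. Hence it contains every
$L^2(H)$-cluster point of every sequence $u_N\in\Sol_N$.\\
(ii) If the $V_N$ are nested, then $\dist(u,\Sol_N)_X\to0$ for each $u\in\Sol$.
\end{corollary}

\begin{proof}
(i) Let $u_k=L_\infty f_k\to u$ in $L^2(H)$, where $f_k(t)\in F(t,u_k(t))$ a.e.
Then $u\in B_K$, and $g_k(t):=\proj(f_k(t),F(t,u(t)))$ satisfies
$\|f_k-g_k\|_1\to0$ by Lemma \ref{lem:F}. Thus $L_\infty g_k\to u$ in $L^2(H)$.
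The $g_k$ are bounded in the Hilbert space $L^2(dt/m_u;H)$, which embeds
continuously in $L^1(H)$. By the Banach--Saks theorem, the arithmetic means of a
subsequence converge in $L^1(H)$ to some $g$. We have $g(t)\in F(t,u(t))$ a.e.\
because these sets are closed and convex, and $L_\infty g=u$ because $L_\infty$
is affine and continuous. The second claim now follows from Theorem
\ref{thm:main}.

(ii) Write $u=L_\infty g$ with $g(t)\in F(t,u(t))$ a.e. By \eqref{close}, it
suffices to know that $L_Ng\to L_\infty g$ in $X$. For $g\in L^2(H)$ this is the
classical convergence theorem for the linear Galerkin method
\cite[Theorem 23.A]{Zei}, and it extends to $L^1(H)$ by \eqref{stab}.
\end{proof}

\section{Example}

Let $H=L^2(0,1)$ and $V=H_0^1(0,1)$ with $a(u,v)=(u_x,v_x)$ and
$\|v\|_V=\|v_x\|_H$. For a nonnegative $\zeta\in H$ consider
\[
F(t,v):=\{v-v^3+z:\ z\in H,\ |z|\le\zeta\text{ a.e.}\}.
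\]
The cubic nonlinearity is posed as an open problem at the end of \cite{BER}. It
does satisfy (A3). Indeed, $|r^3-s^3|\le\frac32(r^2+s^2)|r-s|$ for real $r,s$,
and Agmon's inequality $\|v\|_{L^\infty}^2\le2\|v\|_H\|v\|_V$ gives
\[
\dH(F(t,u),F(t,v))_H\le
\big(1+3\|u\|_H\|u\|_V+3\|v\|_H\|v\|_V\big)\|u-v\|_H .
\]
So (A3) holds with $\alpha=\|\zeta\|_H$, $\beta=\gamma=1$ and $b(r)=1+3r$.
Condition (A4) holds with $\ell=1$, since $r\mapsto r^3$ is increasing.

Let $V_N$ consist of the continuous piecewise linear functions in $V$ on an
arbitrary mesh of maximal width $h_N\to0$. Then $R_N$ is nodal interpolation, and
Poincar\'e's inequality on each cell gives $\eta_N\le h_N/\pi$. As $a$ is
symmetric, we obtain for every $u_0\in L^2(0,1)$
\[
\dH(\Sol,\Sol_N)_{L^2(0,T;H)}\le Ch_N .
\]

\begin{thebibliography}{99}

\bibitem{AF} J.-P. Aubin and H. Frankowska, \emph{Set-Valued Analysis},
Birkh\"auser, Boston, 1990.

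\bibitem{BER} W.-J. Beyn, E. Emmrich and J. Rieger, Semilinear parabolic
differential inclusions with one-sided Lipschitz nonlinearities,
\emph{J. Evol. Equ.} 18 (2018), 1319--1339. Statements are numbered as in
arXiv:1710.10591.

\bibitem{DF} T. Donchev and E. Farkhi, Stability and Euler approximation of
one-sided Lipschitz differential inclusions, \emph{SIAM J. Control Optim.} 36
(1998), 780--796.

\bibitem{Eva} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed.,
American Mathematical Society, Providence, 2010.

\bibitem{Fil} A. F. Filippov, Classical solutions of differential equations with
multi-valued right-hand side, \emph{SIAM J. Control} 5 (1967), 609--621.

\bibitem{GP} D. Goswami and A. K. Pani, An alternate approach to optimal
$L^2$-error analysis of semidiscrete Galerkin methods for linear parabolic
problems with nonsmooth initial data, \emph{Numer. Funct. Anal. Optim.} 32
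(2011), 946--982.

\bibitem{JNV} A. Jourani, D. Narv\'aez and E. Vilches, A Filippov theorem for
Volterra sweeping processes with one-sided Lipschitz perturbation,
arXiv:2609.14456, 2026.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, \emph{Game-Theoretical Control
Problems}, Springer, New York, 1988.

\bibitem{Mak} V. Maksimov, Regularized extremal shift in problems of stable
control, in \emph{System Modeling and Optimization}, IFIP AICT 391, Springer,
2013.

\bibitem{Mor} J. J. Moreau, Evolution problem associated with a moving convex set
in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.

\bibitem{OK} Yu. S. Osipov and A. V. Kryazhimskii, \emph{Inverse Problems for
Ordinary Differential Equations: Dynamical Solutions}, Gordon and Breach, 1995.

\bibitem{SW} A. H. Schatz and J. Wang, Some new error estimates for
Ritz--Galerkin methods with minimal regularity assumptions, \emph{Math. Comp.} 65
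(1996), 19--27.

\bibitem{Tar} L. Tartar, \emph{An Introduction to Navier--Stokes Equation and
Oceanography}, Springer, Berlin, 2006.

\bibitem{Tho} V. Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic
Problems}, 2nd ed., Springer, Berlin, 2006.

\bibitem{Zei} E. Zeidler, \emph{Nonlinear Functional Analysis and its
Applications II/A}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
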